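\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\title[Arcsine laws for internal DLA in a random environment]{Arcsine laws for the internal DLA cluster in an arbitrary i.i.d.\ environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every non-constant i.i.d.\ environment on $\Z$, the right end $d_n$ of the internal DLA cluster stays within $n^{1/2+o(1)}$ of the time spent below zero by an explicit random walk. Hence $d_n/n$ converges in law if and only if Spitzer's condition holds, and the limit is a generalized Arcsine law. We prove a local limit theorem whenever this law has a density. For Sinai's walk with a third moment, we find the exact rate of convergence, constant included.
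\end{abstract}
\maketitle

\section{Introduction}

Internal diffusion limited aggregation grows a cluster by releasing walks from the origin one after the other, each settling at the first vacant site it meets \cite{DF}. Simple random walks produce a ball \cite{LBG}, and on $\Z$ the right end $d_n$ of the cluster satisfies $d_n/n\to1/2$. Enriquez, Lucas and Simenhaus \cite{ELS} considered Sinai's walk \cite{Sin}, whose potential has centered increments of finite variance. They proved that $d_n/n$ converges in law to the Arcsine law, and that its upper and lower limits are almost surely $1$ and $0$. Later work in dimension one treats cookie walks \cite{RS} and long-range walks \cite{CTW}. For random environments we know of no improvement on \cite{ELS}.

The proof in \cite{ELS} goes through the Brownian limit of the potential. Here we take no scaling limit. We compare the cluster with a deterministic functional of the environment whose law is \emph{exactly} Sparre Andersen's discrete Arcsine law, and the comparison needs no moment assumption (Theorem \ref{th:approx}). This gives a necessary and sufficient condition for convergence, and is the starting point for a local limit theorem (Theorem \ref{th:main}) and for the exact rate of convergence (Theorem \ref{th:rate}). Both of these are new for Sinai's walk itself. We also determine the upper and lower limits of $d_n/n$ in all cases (Theorem \ref{th:as}).

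The idea that the cluster explores the potential by raising a common level on both sides comes from \cite{ELS}. Our way of merging the two sides into one walk is the rearrangement that underlies Sparre Andersen's identity (see \cite[Ch.~XII]{Fel} and \cite{Ber}). The exponential clocks are Rubin's construction \cite{Dav}. Our local theorem compares clusters grown from neighboring sources; for simple random walk such a comparison is made, by other means, in \cite{HRS}.

\section{Notations and main results}

Let $(\omega(i))_{i\in\Z}$ be i.i.d.\ with law $\mu$ on $(0,1)$. In the environment $\omega$, a walk at $i$ jumps to $i+1$ with probability $\omega(i)$, and otherwise to $i-1$. Our only standing assumption is that
\[
\mu\text{ is not a Dirac mass,}
\]
which just excludes homogeneous walks. Put $\xi_i=\ln\frac{1-\omega(i)}{\omega(i)}$, and define the potential by $V(0)=0$ and $V(i)-V(i-1)=\xi_i$.

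Start from $A(0)=\{0\}$. To obtain $A(n+1)$, add to $A(n)$ the first site outside it visited by a new walk from $0$. Thus $A(n)=[d_n-n,d_n]$. All the walks use the same environment. We write $P_\omega$ for the quenched law, and $P$, $E$ for the annealed law and expectation. Constants $C$ may depend on $\mu$.

Let $S$ be a random walk from $0$ with steps distributed as $\xi_0$, and set
\[
p_t=P(S_1\le0,\dots,S_t\le0),\qquad q_t=P(S_1>0,\dots,S_t>0),\qquad p_0=q_0=1.
\]
We define a \emph{theoretical cluster} $A^*(n)=[d_n^*-n,d_n^*]$, which depends only on $\omega$. Let $A^*(0)=\{0\}$ and
\[
W_{n+1}=\sum_{i\in A^*(n)}\xi_i .
\]
Extend $A^*(n)$ by one site to the right if $W_{n+1}\le0$, and to the left otherwise. Each step reveals a new $\xi_i$, so $W$ is a copy of $S$. By Sparre Andersen's identity \cite[XII.8]{Fel},
\begin{equation}\label{eq:SA}
d_n^*=\#\{1\le j\le n: W_j\le0\},\qquad P(d_n^*=k)=p_kq_{n-k}.
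\end{equation}

\begin{theorem}\label{th:approx}
For all $n\ge2$ and $k,l\ge0$ with $k+l=n-1$,
\begin{equation}\label{eq:point}
P\big(\ind_{d_n>k}\ne\ind_{d_n^*>k}\big)\le\frac{C\ln n}{\sqrt{1+k\wedge l}}.
\end{equation}
Consequently $E|d_n-d_n^*|\le C\sqrt n\ln n$. Moreover, almost surely,
\[
|d_n-d_n^*|=O(\sqrt n\,\ln^5n).
\]
\end{theorem}

We can now state the main result.

\begin{theorem}\label{th:main}
Under $P$, $d_n/n$ converges in law if and only if Spitzer's condition holds, that is,
\begin{equation}\label{eq:spitzer}
\frac1n\sum_{j=1}^nP(S_j\le0)\longrightarrow\gamma\quad\text{for some }\gamma\in[0,1].
\end{equation}
If $\gamma\in\{0,1\}$, the limit is the constant $\gamma$. If $0<\gamma<1$, the limit has density
\[
f_\gamma(x)=\frac{\sin\pi\gamma}{\pi}\,x^{\gamma-1}(1-x)^{-\gamma},\qquad 0<x<1,
\]
and for every $\delta>0$,
\begin{equation}\label{eq:llt}
\sup_{\delta n\le k\le(1-\delta)n}\big|nP(d_n=k)-f_\gamma(k/n)\big|\longrightarrow0 .
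\end{equation}
\end{theorem}

The setting of \cite{ELS} has $\gamma=1/2$. So does every symmetric law of $\xi_0$, however heavy its tails. Strictly stable laws give all values $\gamma\in(0,1)$.

\begin{theorem}\label{th:rate}
Suppose that $E\xi_0=0$, $E\xi_0^2=\sigma^2$ and $E|\xi_0|^3<\infty$. Then, as $n\to\infty$,
\[
\sup_{0\le x\le1}\Big|P\Big(\frac{d_n}n\le x\Big)-\frac2\pi\arcsin\sqrt x\Big|\sim\sqrt{\frac2\pi}\;\frac{\ln n}{\sigma\sqrt n}.
\]
\end{theorem}

The walk $S$ drifts to $-\infty$, drifts to $+\infty$, or oscillates. These cases correspond to the walk in the environment being transient to the right, transient to the left, or recurrent \cite{Sol}.

\begin{theorem}\label{th:as}
Almost surely, $d_n/n\to1$ if $S$ drifts to $-\infty$, and $d_n/n\to0$ if $S$ drifts to $+\infty$. If $S$ oscillates, then almost surely
\[
\limsup_{n\to\infty}\frac{d_n}n=1\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{d_n}n=0 .
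\]
\end{theorem}

\begin{rem}
The exponent $1/2$ in the bound on $E|d_n-d_n^*|$ cannot be lowered, whatever the coupling (Remark \ref{rem:opt}). We do not claim that the powers of $\ln n$ in Theorem \ref{th:approx} are optimal.
\end{rem}

\begin{rem}
Theorem \ref{th:approx} also gives process limits. If $S_{\lfloor nt\rfloor}/c_n$ converges to a nonzero strictly stable process $Y$, then by \eqref{eq:SA} and the continuous mapping theorem, $(d_{\lfloor nt\rfloor}/n)_{t\ge0}$ converges in law to $(\int_0^t\ind_{Y_s\le0}\,ds)_{t\ge0}$.
\end{rem}

\section{Proof of Theorem \ref{th:approx}}

The proof has three steps: estimates on the potential, a description of $d_n$ and $d_n^*$ through its maxima, and their comparison.

\subsection{Fluctuations of the potential}

For $j\ge0$, put $U_j=V(j)$ and $U'_j=V(-j-1)+\xi_0$. Then $U$ is a copy of $S$, $U'$ is a copy of $-S$, and $U,U',\xi_0$ are independent. Let $M_t$ and $M'_t$ be the maxima of $U$ and $U'$ on $[0,t]$, and set
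\[
D_{k,l}=\max_{0\le i\le k}V(i)-\max_{-l-1\le i\le-1}V(i)=\xi_0+M_k-M'_l .
\]

Call $m$ a \emph{record} of $U$ if $U_m>U_i$ for all $i<m$, and a record of $U'$ if $U'_m\ge U'_i$ for all $i<m$. Time $0$ is a record of both. We use the following classical facts \cite[Ch.~XII]{Fel}. By time reversal,
\begin{equation}\label{eq:dual}
\begin{aligned}
P(m\text{ is a record of }U,\ U_m\in J)&=P(S_1,\dots,S_m>0,\ S_m\in J),\\
P(m\text{ is a record of }U',\ -U'_m\in J)&=P(S_1,\dots,S_m\le0,\ S_m\in J).
\end{aligned}
\end{equation}
The last record of $U$ in $[0,t]$ equals $m$ with probability $q_mp_{t-m}$. For $U'$, this probability is $p_mq_{t-m}$. Splitting $S$ at its last minimum gives
\begin{equation}\label{eq:WH}
\sum_{a+b=s}P(a\text{ is a record of }U,\ b\text{ is a record of }U',\ U_a-U'_b\in J)=P(S_s\in J).
\end{equation}
Finally,
\begin{equation}\label{eq:gf}
\sum_{t\ge0}p_tz^t=\exp\sum_{j\ge1}\frac{z^j}jP(S_j\le0),\qquad \sum_{t\ge0}q_tz^t=\exp\sum_{j\ge1}\frac{z^j}jP(S_j>0).
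\end{equation}

Write $\bar p_t=\sum_{j\le t}p_j$ and $\bar q_t=\sum_{j\le t}q_j$. Since $\sum_jp_jq_{t-j}=1$ and both sequences are nonincreasing,
\begin{equation}\label{eq:pq}
q_t\bar p_t\le1,\qquad p_t\bar q_t\le1,\qquad (t+1)p_tq_t\le1,\qquad \bar p_t\bar q_t\le2t+1 .
\end{equation}

Let $J$ be an interval of length $x\ge1$. As $\xi_0$ is not constant, the Kolmogorov--Rogozin inequality \cite[Ch.~III]{Pet} gives
\begin{equation}\label{eq:KR}
P(S_t\in J)\le Cx/\sqrt{t+1}.
\end{equation}
The record heights of $U$, and those of $U'$, form a renewal process which is either killed or has steps that are not a.s.\ zero. So the mean number of records with height in $J$ is at most $Cx$.

\begin{lemma}\label{lem:fluct}
Let $J$ be an interval of length $x\ge1$. The following bounds hold, and remain true when $(U,M,p)$ and $(U',M',q)$ are exchanged.
\begin{enumerate}
\item[(a)] $P(M_t\le x)\le Cx\,\bar p_t/(t+1)$. Hence $P(M_t\le x)P(M'_t\le x)\le Cx^2/(t+1)$.
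\item[(b)] $P(m\text{ is a record of }U,\ U_m\in J)\le Cx\,q_{\lfloor m/2\rfloor}/\sqrt{m+1}$.
\item[(c)] $P(M_t\in J)\le Cx\big(p_{\lfloor t/2\rfloor}+(t+1)^{-1/2}\big)$.
\item[(d)] $P(M_t\le x,\ |U_t|\le x)\le Cx^3(t+1)^{-3/2}$.
\end{enumerate}
Moreover,
\begin{equation}\label{eq:conc}
P(D_{k,l}\in J)\le Cx/\sqrt{1+k\wedge l}.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\tau$ be the first time at which $U$ exceeds $x$. For each record of height at most $x$, consider the waiting time until the next record, truncated at $t+1$. These times have conditional mean $\bar p_t$, and their sum is at least $\tau\wedge(t+1)$. Thus $E[\tau\wedge(t+1)]\le Cx\bar p_t$. Apply Markov's inequality, and then \eqref{eq:pq}.

(b) In \eqref{eq:dual}, keep the sign condition on the first $\lfloor m/2\rfloor$ steps and apply \eqref{eq:KR} to the others.

(c) We have $P(M_t\in J)=\sum_{m\le t}P(m\text{ is a record},\ U_m\in J)\,p_{t-m}$. The terms $m\le t/2$ contribute at most $Cx\,p_{\lfloor t/2\rfloor}$, by the renewal bound. By (b), the others contribute at most $Cx(t+1)^{-1/2}q_{\lfloor t/4\rfloor}\bar p_{\lfloor t/2\rfloor}$. Now $\bar p_{\lfloor t/2\rfloor}\le2\bar p_{\lfloor t/4\rfloor}$, and \eqref{eq:pq} applies.

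(d) Let $s=\lfloor t/3\rfloor$. The event requires $M_s\le x$, and $U_{t-i}-U_t\le2x$ for $i\le s$. By (a), these two independent conditions have joint probability at most $Cx^2/(s+1)$. Given the first and last $s$ steps, the sum of the others must lie in an interval of length $2x$, and we use \eqref{eq:KR}.

For \eqref{eq:conc}, put $s=\lfloor(k\wedge l)/2\rfloor$. By \eqref{eq:pq}, one of $p_s,q_s$ is at most $(s+1)^{-1/2}$. Apply (c) to the corresponding maximum, conditionally on the other two terms of $D_{k,l}$.
\end{proof}

\subsection{The two clusters in terms of maxima}

\begin{lemma}\label{lem:star}
If $k+l=n-1$, then $d_n^*>k$ if and only if $D_{k,l}\le0$.
\end{lemma}

\begin{proof}
When the theoretical cluster is $[-j,i]$, it grows to the right if and only if $V(i)\le V(-j-1)$. Also, $d_n^*>k$ means that its $(k+1)$-th right step precedes its $(l+1)$-th left step. If this happens, each $V(i)$ with $0\le i\le k$ is at most some $V(-j-1)$ with $0\le j\le l$, so $D_{k,l}\le0$. Otherwise each such $V(-j-1)$ is strictly less than some such $V(i)$, so $D_{k,l}>0$.
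\end{proof}

We turn to the true cluster. For $a\le x\le b$, a walk started at $x$ hits $b$ before $a$ with probability
\begin{equation}\label{eq:ruin}
\sum_{i=a}^{x-1}e^{V(i)}\Big/\sum_{i=a}^{b-1}e^{V(i)} .
\end{equation}
Put $R_k=\sum_{i=0}^ke^{V(i)}$ and $R'_l=\sum_{i=-l-1}^{-1}e^{V(i)}$. The cluster $[-l,k]$ then grows to the right with probability $R'_l/(R_k+R'_l)$.

Let $E_j,E'_j$, $j\ge0$, be independent exponential variables of mean one, independent of $\omega$. Set
\[
T_k=\sum_{j=0}^kR_jE_j,\qquad T'_l=\sum_{j=0}^lR'_jE'_j .
\]
Add a site on the right at each time $T_k$, and a site on the left at each time $T'_l$. By lack of memory, the successive clusters have law $P_\omega$. We use this realization from now on. Define
\[
Z_k=\ln T_k-M_k,\qquad Z'_l=\ln T'_l-(M'_l-\xi_0).
\]
For $k+l=n-1$ we have, almost surely,
\begin{equation}\label{eq:rubin}
d_n>k\iff T_k<T'_l\iff D_{k,l}<Z'_l-Z_k .
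\end{equation}

Throughout the paper,
\[
L=8\ln n,\qquad G_n=\{n^{-5}\le E_j,E'_j\le n\text{ for all }j<n\}.
\]
The event $G_n$ is independent of $\omega$, and $P(G_n^c)\le Cn^{-4}$. Since $e^{M_k}E_k\le T_k\le(k+1)^2e^{M_k}\max_{j\le k}E_j$, and similarly on the left,
\begin{equation}\label{eq:Z}
-5\ln n\le Z_k,Z'_l\le3\ln n\qquad\text{on }G_n,\text{ for all }k,l<n .
\end{equation}

\subsection{The localization of $d_n$}

Let $m\le n$ and $k+l=m-1$. By Lemma \ref{lem:star}, \eqref{eq:rubin} and \eqref{eq:Z},
\begin{equation}\label{eq:differ}
G_n\cap\{\ind_{d_m>k}\ne\ind_{d_m^*>k}\}\subset\{|D_{k,l}|\le L\}.
\end{equation}
With \eqref{eq:conc}, this proves \eqref{eq:point}. Summing over $k$ gives the bound on $E|d_n-d_n^*|$.

For the almost sure bound, let $t\ge1$ be an integer. Suppose that $G_n$ holds and that $|d_m-d_m^*|>t$ for some $m\le n$. The two indicators then differ at $t+1$ consecutive integers $k,\dots,k+t$. Put $l=m-1-k-t\ge0$. By \eqref{eq:differ} and monotonicity,
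\[
-L\le D_{k,l+t}\le D_{k,l}\le D_{k+t,l}\le L .
\]
Let $a$ be the last record of $U$ in $[0,k]$, and $b$ the last record of $U'$ in $[0,l]$. Then $a+b<n$ and $|\xi_0+U_a-U'_b|\le L$. Moreover $U_{a+i}-U_a\le2L$ and $U'_{b+i}-U'_b\le2L$ for all $i\le t$.

Take a union bound over the pairs $(a,b)$. The Markov property, Lemma \ref{lem:fluct}(a), \eqref{eq:WH} and \eqref{eq:KR} give
\[
P\Big(\max_{m\le n}|d_m-d_m^*|>t\Big)\le\frac C{n^4}+\frac{CL^2}t\sum_{s<n}P(|S_{s+1}|\le L)\le\frac C{n^4}+\frac{CL^3\sqrt n}t .
\]
For $t=\lceil\sqrt n\ln^5n\rceil$, this is summable along the powers of $2$. The Borel--Cantelli lemma completes the proof.\qed

\section{Proof of Theorem \ref{th:main}}

\subsection{Convergence in law}

By Theorem \ref{th:approx}, $E|d_n-d_n^*|/n\to0$. The left side of \eqref{eq:spitzer} equals $Ed_n^*/n$. So \eqref{eq:spitzer} is necessary for convergence in law, and when $\gamma\in\{0,1\}$ it implies $d_n/n\to\gamma$ in probability.

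Assume from now on that \eqref{eq:spitzer} holds with $0<\gamma<1$. It is classical (\cite{Spi}, \cite[\S8.9]{BGT}) that for some slowly varying function $\ell$,
\begin{equation}\label{eq:RV}
p_t\sim\frac{t^{\gamma-1}\ell(t)}{\Gamma(\gamma)},\qquad q_t\sim\frac{t^{-\gamma}}{\Gamma(1-\gamma)\ell(t)} .
\end{equation}
Hence \eqref{eq:llt} holds with $d_n^*$ in place of $d_n$. As $f_\gamma$ is a probability density, $d_n^*/n$ and $d_n/n$ both converge in law to it.

It remains to prove \eqref{eq:llt} for $d_n$. The bound \eqref{eq:point} only controls windows much longer than $\sqrt n$. We show that $P(d_n=k)$ is nearly constant on such a window.

\subsection{Moving the source}

In the rest of this section $k+l=n$ and $k,l\ge\delta n$, the integer $n$ is large, and constants may depend on $\delta$. Let $I=[-l,k]$. For $j\in I$, let $\pi_j$ be the quenched probability that $n+1$ particles released from $j$ on the empty line fill exactly $I$. By translation invariance,
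\begin{equation}\label{eq:shift}
E\pi_j=P(d_n=k-j).
\end{equation}

We identify the edge $\{i,i+1\}$ with $i$. The \emph{inner} edges are $-l,\dots,k-1$, and the \emph{boundary} edges are $-l-1$ and $k$. Let $H$ be the maximum of $V$ over the inner edges. Call an inner or boundary edge $i$ \emph{high} if $V(i)\ge H-L$. Let $w$ be the distance from the set of high edges to $\{-l-1,k\}$.

\begin{lemma}\label{lem:quenched}
\begin{enumerate}
\item[(a)] For every inner edge $j$, we have $|\pi_{j+1}-\pi_j|\le(n+1)e^{V(j)-H}$.
\item[(b)] If both $[-l-1,-1]$ and $[0,k]$ contain a high edge, then $\pi_0\le C/\sqrt{w+1}$. Otherwise $\pi_0\le Cn^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the abelian property \cite[Theorem 4.1]{DF}, the law of the final cluster does not depend on the order in which the particles are released. Move the $n+1$ starting points from $j$ to $j+1$ one at a time, and release last the particle being moved. The other $n$ particles start at $j$ or $j+1$, so they fill an interval. The final cluster can equal $I$ only if this interval is $I\setminus\{k\}$ or $I\setminus\{-l\}$. In either case, \eqref{eq:ruin} shows that moving the last particle changes its chance of filling the missing site by at most $e^{V(j)-H}$.

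(b) By \eqref{eq:rubin},
\begin{equation}\label{eq:local}
\{d_n=k\}=\{T_{k-1}<T'_l,\ T'_{l-1}<T_k\}.
\end{equation}
On this event, $T_k$ and $T'_l$ both exceed $T_{k-1}\vee T'_{l-1}$. If $G_n$ also holds, \eqref{eq:Z} forces a high edge on each side. This proves the second assertion.

For the first, we may assume $w\ge2$, and we have $w\le k\wedge l$. Let $r=R_k\vee R'_l$, so that $r\ge e^H$. Suppose that $r=R_k$; the other case is symmetric. The edges $k-w+1,\dots,k$ are not high, so $R_j\in[r/2,r]$ for $k-w\le j\le k$. The characteristic function of $T_{k-1}$ under $P_\omega$ is therefore bounded in modulus by $(1+r^2s^2/4)^{-w/2}$, and $T_{k-1}$ has a density bounded by $C/(r\sqrt w)$.

The event \eqref{eq:local} says that $T_{k-1}$ belongs to $(T'_{l-1}-R_kE_k,\,T'_l)$. Under $P_\omega$, this interval is independent of $T_{k-1}$ and has mean length $R_k+R'_l\le2r$. The bound follows.
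\end{proof}

\subsection{Bad environments}

Put $\kappa=\gamma\wedge(1-\gamma)$ and $h=\lfloor n^{(1+\kappa)/2}\rfloor\le n^{3/4}$. Let $B$ be the event that there is a high edge $c$ with $|c|\le h$.

\begin{lemma}\label{lem:bad}
Uniformly in $k$, we have $E[\pi_0\ind_B]\le n^{-1-\kappa/4+o(1)}$.
\end{lemma}

\begin{proof}
We write $\lesssim$ for inequalities that hold up to a uniform factor $n^{o(1)}$. If an inner edge $c$ is high, then $V\le V(c)+L$ on all inner edges. By Lemma \ref{lem:fluct}(a) and \eqref{eq:RV}, this constraint has probability
\[
\lesssim(k-c)^{\gamma-1}\ \text{ to the right of }c,\qquad\lesssim(c+l+1)^{-\gamma}\ \text{ to the left of }c.
\]
If two inner edges $b<c$ are high, Lemma \ref{lem:fluct}(d) applies to the path between them. The three pieces use disjoint increments, so
\begin{equation}\label{eq:two}
P(b\text{ and }c\text{ are high})\lesssim(b+l+1)^{-\gamma}(c-b)^{-3/2}(k-c)^{\gamma-1}.
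\end{equation}
By Lemma \ref{lem:quenched}(b), at the cost of $Cn^{-4}$ we may assume that there is a high edge on each side of the origin and that $\pi_0\le C/\sqrt{w+1}$. We distinguish three cases.

\emph{Case 1: $w\ge\delta n/2$.} On $B$ there are high edges $b<0\le c$ with $|b|\wedge c\le h$, both at distance at least $\delta n/2$ from the boundary edges. At most $t\wedge(2h+2)$ such pairs have $c-b=t$. By \eqref{eq:two}, the contribution is
\[
\lesssim n^{-1/2}\,n^{-1}\sum_{t\ge1}(t\wedge h)\,t^{-3/2}\lesssim n^{-3/2}\sqrt h\le n^{-9/8}.
\]

\emph{Case 2: $1\le w<\delta n/2$.} Suppose that $b=-l-1+w$ is high. Its distance to any $c$ with $|c|\le h$ is of order $n$. Summing \eqref{eq:two} over $c$ and over the values of $w$, the contribution is
\[
\lesssim h\,n^{-3/2}n^{\gamma-1}\sum_{w=1}^nw^{-\gamma-1/2}\lesssim h\,(n^{\gamma-5/2}+n^{-2})\lesssim n^{-1-\kappa/2}.
\]
If instead $k-w$ is high, the same computation applies with $1-\gamma$ in place of $\gamma$.

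\emph{Case 3: $w=0$.} Suppose that $-l-1$ is high; the edge $k$ is again treated by exchanging $\gamma$ and $1-\gamma$. Fix $c$ with $|c|\le h$, and put $t=c+l+1$. If $c$ is high, the constraint to its right has probability $\lesssim n^{\gamma-1}$. Independently, the walk $(V(c-i)-V(c))_{i\ge0}$, which is a copy of $U'$, must be at most $L$ before time $t$ and at least $-L$ at time $t$.

Let $\tau$ be the first time at which $U'$ exceeds $L$. By Lemma \ref{lem:fluct}(d), the last event has probability at most $CL^3t^{-3/2}+P(\tau=t)$. Summing over $c$, the contribution of this case is
\begin{equation}\label{eq:case3}
\lesssim n^{\gamma-1}\big(hn^{-3/2}+P(|\tau-l-1|\le h)\big).
\end{equation}

Let $s=\lfloor l/2\rfloor$ and $t_1=l+1+h-s$. If $|\tau-l-1|\le h$, then $M'_s\le L$, and the walk $U'_{s+\cdot}-U'_s$ has a record in $[t_1-2h,t_1]$. Its last record in $[0,t_1]$ then lies in that window. Hence
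\[
P(|\tau-l-1|\le h)\le P(M'_s\le L)\sum_{i=0}^{2h}p_{t_1-i}\,q_i\lesssim n^{-\gamma}(h/n)^{1-\gamma}.
\]
So \eqref{eq:case3} is $\lesssim n^{-1-\kappa/2}+n^{-1}(h/n)^\kappa\lesssim n^{-1-\kappa/4}$.
\end{proof}

We can now conclude. Let $B'$ be the event that some edge of $[0,h)$ is high. For $0\le j<h$, Lemma \ref{lem:quenched}(a) gives
\[
|\pi_j-\pi_0|\le(n+1)he^{-L}+(\pi_0+\pi_j)\ind_{B'} .
\]
Apply Lemma \ref{lem:bad} to $I$ and, after a translation, to $I-j$ (with $\delta/2$ in place of $\delta$). By \eqref{eq:shift}, we get $P(d_n=k-j)=P(d_n=k)+o(1/n)$, uniformly in $j$ and $k$. Average over $j$ and use \eqref{eq:point}:
\[
P(d_n=k)=\frac1hP(k-h<d_n^*\le k)+O\Big(\frac{\ln n}{h\sqrt n}\Big)+o\Big(\frac1n\Big)=\frac{f_\gamma(k/n)+o(1)}n .
\]
This is \eqref{eq:llt}.\qed

\section{Proof of Theorem \ref{th:rate}}

We use Nagaev's theorem \cite{Nag}. For a centered walk with variance $\sigma^2$ and a finite third moment, the distribution function of the maximum over $t$ steps is uniformly within $C/\sqrt t$ of that of the density
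\[
\varphi_t(y)=\sqrt{\frac2{\pi\sigma^2t}}\;e^{-y^2/(2\sigma^2t)}\,\ind_{y\ge0}.
\]
In particular $p_t,q_t\le C/\sqrt{t+1}$. We first compare $d_n$ with $d_n^*$, and then $d_n^*/n$ with the Arcsine law.

\subsection{The first correction}

For $k+l=n-1$, put $\Delta_k=P(d_n>k)-P(d_n^*>k)$.

\begin{lemma}\label{lem:corr}
Let $\lambda=\ln\frac{l+1}{k+1}$ and $Y=\xi_0+M_k$. Uniformly in $k\le l$,
\[
\Delta_k=E\int_{Y-\lambda}^Y\varphi_l(y)\,dy+o\Big(\frac{\ln n}{\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
Write $D=D_{k,l}=Y-M'_l$. Since $l\ge(n-1)/2$, Nagaev's theorem gives, for every interval $J$,
\begin{equation}\label{eq:cond}
P(D\in J\mid U,\xi_0)\le C(1+|J|)/\sqrt n .
\end{equation}
Fix $\epsilon>0$ and let $\theta=n^{\epsilon/2}$. Let $m$ be the last record of $U$ in $[0,k]$. Then
\[
e^{M_k}\sum_{j=m}^kE_j\le T_k\le R_k\sum_{j=0}^kE_j .
\]
Hence $|Z_k-\ln(k+1)|\le\epsilon\ln n$, unless one of the following events occurs:
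\begin{enumerate}
\item[(i)] the average of $E_m,\dots,E_k$ is below $1/\theta$, or that of $E_0,\dots,E_k$ is above $\theta$;
\item[(ii)] $k-m+1<(k+1)/\theta$;
\item[(iii)] $R_k>\theta e^{M_k}$.
\end{enumerate}
Likewise $|Z'_l-\ln(l+1)|\le\epsilon\ln n$ outside the analogous events (i$'$)--(iii$'$) for $U'$. We claim that each of these six events, intersected with $\{|D|\le L\}$, has probability $o(L/\sqrt n)$.

Given $\omega$, the events (i) and (i$'$) have probability at most $C/\theta$, by the Chernoff and Markov inequalities. The event (ii) depends only on $U$ and has probability
\[
\sum_{s+1<(k+1)/\theta}q_{k-s}p_s\le C/\sqrt\theta .
\]
For these three events the claim follows from \eqref{eq:cond}. For (ii$'$), condition on $Y$ and use Lemma \ref{lem:fluct}(b). This gives the bound
\[
\sum_{s+1<(l+1)/\theta}\frac{CL}n\,q_s\le\frac{CL}{\sqrt{n\theta}} .
\]

On (iii), at least $\theta-1$ indices $j\le k$ satisfy $U_j\ge M_k-\ln n$. If $i$ is the first of them, then $U_{i+\cdot}-U_i$ visits $[-\ln n,\ln n]$ at least $\theta-1$ times before exceeding $\ln n$. By the central limit theorem, from any point of this interval the walk exceeds $\ln n$ within $\lceil\ln^2n\rceil$ steps with probability bounded below. A union bound over $i$ shows that (iii) has probability at most $Cn\exp(-\theta/(C\ln^2n))$. The same holds for (iii$'$), and the claim is proved.

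On $G_n$, both $\lambda$ and $Z'_l-Z_k$ lie in $[-L,L]$. So on $G_n$ the events $\{D<Z'_l-Z_k\}$ and $\{D\le\lambda\}$ can differ only if $|D|\le L$, and then only if one of the six events occurs or $|D-\lambda|\le2\epsilon\ln n$. Use \eqref{eq:rubin}, \eqref{eq:cond} and Lemma \ref{lem:star}, and let $\epsilon\to0$ after $n\to\infty$. We obtain
\[
\Delta_k=P(0<D\le\lambda)+o(\ln n/\sqrt n).
\]
Since $\{0<D\le\lambda\}=\{Y-\lambda\le M'_l<Y\}$, Nagaev's theorem concludes the proof.
\end{proof}

The integral in Lemma \ref{lem:corr} lies between $0$ and $\sqrt{2/\pi}\,\lambda/(\sigma\sqrt l)$. We have $\lambda/\sqrt l\le(1+o(1))\ln n/\sqrt n$. Indeed, if $k\le\sqrt n$, then $l\sim n$ and $\lambda\le\ln n$; otherwise $\lambda\le\frac12\ln n$ and $l\ge(n-1)/2$.

If $\ln^2n=o(k)$ and $k=o(n)$, then $Y/\ln n\to\infty$ and $Y/\sqrt n\to0$ in probability. In this range, therefore,
\begin{equation}\label{eq:profile}
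\Delta_k=\sqrt{\frac2\pi}\;\frac{\ln(n/k)+o(\ln n)}{\sigma\sqrt n}.
\end{equation}
The choice $k=\lfloor\ln^3n\rfloor$ shows that the upper bound is attained asymptotically.

The case $k>l$ follows by reflecting the environment. This exchanges $k$ and $l$ and changes the sign of $D_{k,l}$. It changes the sign of $\Delta_k$ up to the term $P(D_{k,l}=0)=O(n^{-1/2})$. Altogether,
\begin{equation}\label{eq:maxdelta}
\max_{0\le k<n}|\Delta_k|\sim\sqrt{\frac2\pi}\;\frac{\ln n}{\sigma\sqrt n}.
\end{equation}

\begin{rem}\label{rem:opt}
Let $0<\epsilon<1$ and sum \eqref{eq:profile} over $n^{1-\epsilon}\le k\le2n^{1-\epsilon}$. For large $n$, every coupling of the laws of $d_n$ and $d_n^*$ satisfies $E|d_n-d_n^*|\ge\sum_k|\Delta_k|\ge n^{1/2-\epsilon}$.
\end{rem}

\subsection{The law of $d_n^*$}

Theorem \ref{th:rate} follows from \eqref{eq:maxdelta} and the next lemma.

\begin{lemma}
We have $\sup_{0\le x\le1}|P(d_n^*\le nx)-\frac2\pi\arcsin\sqrt x|=O(n^{-1/2})$.
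\end{lemma}

\begin{proof}
By the Berry--Esseen theorem, $c_j=P(S_j\le0)-\frac12$ is $O(j^{-1/2})$. By \eqref{eq:gf}, the generating functions of $p$ and $q$ are $(1-z)^{-1/2}F(z)$ and $(1-z)^{-1/2}/F(z)$, where $F(z)=\exp\sum_jc_jz^j/j$. The sequences that are $O((j+1)^{-3/2})$ form a Banach algebra under convolution. So the coefficients of $F$ and of $1/F$ are of this order.

Let $v_t=4^{-t}\binom{2t}t$ be the coefficients of $(1-z)^{-1/2}$, and let $\bar v_t$ be their partial sums. For $i\le t/2$, we have $|v_{t-i}-v_t|\le Ci\,t^{-3/2}$ and $|\bar v_{t-i}-\bar v_t|\le Ci\,t^{-1/2}$. Also $\bar v_t\le C\sqrt t$ for $t\ge1$. Splitting the convolutions at $i=t/2$ therefore gives
\[
q_t=v_t/F(1)+O(1/t),\qquad\bar p_t=F(1)\bar v_t+O(1).
\]
For $k\le n/2$, Abel summation and then Stirling's formula yield
\[
\sum_{j\le k}p_jq_{n-j}=\sum_{j\le k}v_jv_{n-j}+O(n^{-1/2})=\frac2\pi\arcsin\sqrt{k/n}+O(n^{-1/2}).
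\]
For $k>n/2$, exchange $p$ and $q$. Finally, $\arcsin\sqrt x$ varies by $O(n^{-1/2})$ on any interval of length $1/n$.
\end{proof}

\section{Proof of Theorem \ref{th:as}}

By Theorem \ref{th:approx}, we may replace $d_n$ by $d_n^*$. The two drifting cases are then clear from \eqref{eq:SA}. Suppose that $S$ oscillates. Then both series in the exponents of \eqref{eq:gf} diverge at $z=1$ \cite[XII.7]{Fel}, so $\bar p_t\to\infty$ and $\bar q_t\to\infty$.

\begin{lemma}\label{lem:div}
If $S$ oscillates, then $\sum_tp_tq_t=\infty$.
\end{lemma}

\begin{proof}
Suppose that the sum is finite. Then $tp_tq_t\to0$ by monotonicity. Put $\alpha_t=q_t\bar p_t$ and $\beta_t=p_t\bar q_t$. Splitting $\sum_jp_jq_{2t-j}=1$ at $j=t$ gives $\alpha_t+\beta_t\ge1$, while \eqref{eq:pq} gives $\alpha_t\beta_t\to0$. So for large $t$, one of $\alpha_t,\beta_t$ is at least $1/2$ and the other is below $1/4$.

Since $\alpha_{t+1}\le2\alpha_t$ and $\beta_{t+1}\le2\beta_t$, the larger one is eventually always the same. Say that it is $\beta_t$. Then $q_t/\bar q_t\le2p_tq_t$ for large $t$, so $\sum_tq_t/\bar q_t<\infty$. By the Abel--Dini theorem, this contradicts $\bar q_t\to\infty$.
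\end{proof}

Let $\nu_k$ be the index of the $k$-th positive term of $W$. By the Hewitt--Savage law, $\liminf(n-d_n^*)/n$ is almost surely constant. Suppose that this constant is positive. Then there are integers $K,k_0\ge1$ such that
\begin{equation}\label{eq:contra}
P(\nu_m<Km\text{ for all }m\ge k_0)\ge1/2 .
\end{equation}
Let $k\ge k_0$ range over the powers of $2$, and put $B_k=\{\nu_k\le4Kk<\nu_{2k}\}$. By \eqref{eq:SA},
\[
P(B_k)=\sum_{i=k}^{2k-1}q_i\,p_{4Kk-i}\ge k\,p_{4Kk}\,q_{4Kk}.
\]
Lemma \ref{lem:div} and Cauchy's condensation test give $\sum_kP(B_k)=\infty$.

The event $B_k$ is determined at the stopping time $\nu_{2k}$. Define $\tilde\nu_m$ like $\nu_m$, for the walk $W_{\nu_{2k}+\cdot}-W_{\nu_{2k}}$. Since $W_{\nu_{2k}}>0$, we have $\nu_m\le\nu_{2k}+\tilde\nu_m$. By \eqref{eq:contra}, with conditional probability at least $1/2$ we have $\tilde\nu_m<Km$ for all $m\ge k_0$. In that case, if $B_{k'}$ occurs for a power of two $k'>k$, then
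\[
\nu_{2k}\le\nu_{k'}\le4Kk'<\nu_{2k'}<\nu_{2k}+2Kk'.
\]
Thus $2Kk'<\nu_{2k}\le4Kk'$, which at most one power of two $k'$ can satisfy. Therefore
\[
\sum_kP(B_k)\le2\sum_kP(B_k\text{ and at most one later }B_{k'}\text{ occur})\le4,
\]
a contradiction. This proves that $\limsup d_n^*/n=1$. The same argument for the nonpositive terms of $W$, with $p$ and $q$ exchanged, proves that $\liminf d_n^*/n=0$.\qed

\end{document}
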